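\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sinc}{sinc}
\numberwithin{equation}{section}

\begin{document}

\title{The Torquato--Stillinger realizability conjecture\\ for the step function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pair correlation function of a random sphere packing in $\R^d$ records how often each distance occurs between two centers. The simplest candidate is the unit step function, for which all permitted distances are equally likely. It can occur only at densities at most $2^{-d}$, and Torquato and Stillinger conjectured that in high dimensions there is no other restriction. Treating the question as a continuous fractional clique decomposition problem and correcting an approximate solution with edge-gadgets, we prove this for all sufficiently large $d$, including the hyperuniform endpoint $2^{-d}$. This improves the bound $e^{-1}2^{-d}$ of Kuna, Lebowitz and Speer to the optimal one. The same proof realizes a class of pair correlation functions at any constant multiple of the density $2^{-d}$.
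\end{abstract}

\section{Introduction}

Let $B(x,r)$ be the closed ball in $\R^d$ with center $x$ and radius $r$, let $B=B(0,1)$, and let $\beta$ be the indicator function of $B$. We scale Lebesgue measure $dx$ so that $B(x,r)$ has measure $r^d$. A {\em packing} is a set whose points are at mutual distance at least $1$. The {\em intensity} $\lambda$ of a stationary random packing $X$ is its expected number of points in $B$. The balls of diameter $1$ centered at these points cover a fraction $2^{-d}\lambda$ of space, called the {\em density}. We say that $X$ has {\em pair correlation function} $g$ if
$$\E\sum_{x,y\in X,\ x\neq y}\varphi(x,y)=\lambda^2\iint\varphi(x,y)g(y-x)\,dx\,dy$$
for all measurable $\varphi\geq0$. The pair $(\lambda,g)$ is {\em realizable} if it arises from a random packing whose law is invariant under all isometries.

Write $\wh\mu(k)=\int e^{-ik\cdot x}\mu(dx)$, and scale $dk$ so that Plancherel's identity has constant $1$. When $g-1$ is integrable, the {\em structure factor} is $S=1+\lambda\,\wh{g-1}$. The variance of $\sum_{x\in X}\varphi(x)$ equals $\lambda\int|\wh\varphi|^2S\,dk$, so $S\geq0$ is necessary for realizability. A packing with $S(0)=0$ is called {\em hyperuniform}.

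Deciding which pairs $(\lambda,g)$ are realizable is a classical problem in the theory of liquids and of point processes; see \cite{KLS07,KLS11}. In 2006, Torquato and Stillinger \cite{TS06} proposed that the obvious conditions suffice in high dimensions.

\begin{Conjecture}\label{conj:TS}
Let $d$ be sufficiently large. Let $g\geq0$ be radial, vanish in the interior of $B$, and tend to $1$ sufficiently fast at infinity. Then $(\lambda,g)$ is realizable if and only if $S\geq0$.
\end{Conjecture}

They also allow $g$ to be a measure, and in that form the conjecture would improve Minkowski's lower bound $2^{-d}$ for sphere packing exponentially. Its basic test case is the {\em unit step function} $g_0=1-\beta$. Here $S=1-\lambda\wh\beta$, so the condition $S\geq0$ says that the density is at most $2^{-d}$.

Stillinger, Torquato, Eroles and Truskett \cite{STET} studied $g_0$ up to this terminal density in 2001. Crawford, Torquato and Stillinger \cite{CTS} and Wang, Stillinger and Torquato \cite{WST} found numerical evidence for its realizability in low dimensions. Costin and Lebowitz \cite{CL} gave rigorous constructions below the terminal density. Building on work of Ambartzumian and Sukiasian \cite{AS}, Kuna, Lebowitz and Speer \cite{KLS07} proved that $g_0$ is realizable at all densities up to $e^{-1}2^{-d}$. To our knowledge this is the best previous bound for large $d$. The ghost random sequential addition packing \cite{TSghost} reaches density $2^{-d}$, but its pair correlation function only approaches $g_0$ as $d\to\infty$.

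We settle the case of the step function in all high dimensions.

\begin{Theorem}\label{thm:step}
There is an integer $d_0$ such that for all $d\geq d_0$ and $\lambda>0$, the pair $(\lambda,g_0)$ is realizable if and only if the density $2^{-d}\lambda$ is at most $2^{-d}$.
\end{Theorem}

This is a special case of a broader result. Put $\omega(k)=\min\{1,|k|^2/d\}$. For $\Lambda\geq1$, call $(\lambda,g)$ {\em $\Lambda$-admissible} if
\begin{enumerate}
\item[$(i)$] $1\leq\lambda\leq\Lambda$,
\item[$(ii)$] $g=g_0+f$, where $f$ is radial, vanishes on $B$ and outside $B(0,\Lambda)$, and satisfies $\|f\|_1\leq\Lambda$ and $\|f\|_\infty\leq e^{-d/\Lambda}$, and
\item[$(iii)$] $S(k)\geq\omega(k)/\Lambda$ for all $k$.
\end{enumerate}
Condition $(iii)$ allows $S(0)=0$.

\begin{Theorem}\label{thm:general}
For every $\Lambda\geq1$ and all sufficiently large $d$, every $\Lambda$-admissible pair is realizable.
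\end{Theorem}

Admissible pairs exist at every constant multiple of Minkowski's density.

\begin{Theorem}\label{thm:shell}
For every $\lambda\geq1$ there is $R>1$ such that the following holds for all sufficiently large $d$. Let $f=(1-1/\lambda)/(R^d-1)$ on $B(0,R)\setminus B$ and $f=0$ elsewhere. Then $(\lambda,g_0+f)$ is realized by a hyperuniform packing.
\end{Theorem}

We do not prove Conjecture \ref{conj:TS} in general, and we obtain no new bound for sphere packing.

Our approach comes from graph decompositions. Join two points of $\R^d$ when their distance is at least $1$. Packings are the cliques of this graph, and a realization of $g_0$ is a weighting of cliques in which all edges receive the same weight. It is thus a fractional clique decomposition. Zhang and Ge \cite{ZG} construct fractional $K_4$-decompositions from the edge-gadgets of Barber, K\"uhn, Lo, Montgomery and Osthus \cite{BKLMO}. These are signed weightings inside a larger clique that adjust one edge and leave the others alone. Following Delcourt and Postle \cite{DP}, they share each demand equally among the available extensions, so that the equations hold exactly and only nonnegativity has to be checked. We adapt the gadgets in Section \ref{sec:gadget} and the equal sharing in Section \ref{sec:transport}. Their nonlinear program is replaced by duality, which is a standard tool for realizability \cite{KLS11}.

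\section{Realizations and edge-gadgets}\label{sec:gadget}

Fix $\ell\in[3,4]$ and let $u=(\ell,0,\dots,0)$. The {\em dumbbell} at $x$ has two {\em ends}, $x$ and $x+u$. A sign $\tau_x=1$ selects $x$, and $\tau_x=-1$ selects $x+u$. Let
$$\Omega_\ell=\{z: z,\ z+u,\ z-u\notin B\}.$$
If $y-x\in\Omega_\ell$, then the ends of the dumbbells at $x$ and $y$ form a clique on four vertices. The {\em edge-gadget} on this clique is the signed measure $\psi(\tau_x,\tau_y)=\tau_x\tau_y/4$. Both of its marginals vanish, and adding $\pm\psi$ to the uniform law of $(\tau_x,\tau_y)$ gives another probability law. So the gadget changes only the weights of the four edges between the two dumbbells. Unlike a gadget for a single edge, it also preserves the number of points locally, which we need for hyperuniformity.

From now on $(\lambda,g)$ is $\Lambda$-admissible and $d$ is large. The positive constants $c,C$ depend only on $\Lambda$ and may change from line to line. We identify point sets with counting measures. For jointly stationary random signed measures $\xi,\xi'$, define the {\em covariance} $\Sigma_{\xi,\xi'}$ by
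$$\Cov\Big(\int\varphi\,d\xi,\int\varphi'\,d\xi'\Big)=\iint\varphi(x)\varphi'(x+z)\,\Sigma_{\xi,\xi'}(dz)\,dx,$$
and let $\Sigma_\xi=\Sigma_{\xi,\xi}$. Our target is
$$\Sigma_*=\lambda\delta_0+\lambda^2(f-\beta),\qquad\text{with}\quad\wh\Sigma_*=\lambda S.$$
For a signed measure or function $\mu$, let $\mu^\circ$ be its average over all orthogonal maps, and let $\|\mu\|_*=\int(1+|x|^2)\,|\mu|(dx)$. Let $\sigma$ be the uniform probability measure on the sphere of radius $\ell$.

Let $T\geq1$ be an integer and let $0<\kappa\leq\frac12$. Both are chosen in Section \ref{sec:greedy} and depend only on $\Lambda$. Take independent Poisson processes of {\em monomers}, with intensity $T$, and of dumbbells, with intensity $\kappa$. A monomer is a single point, which is its only end. Monomers and dumbbells are called {\em objects}, and two objects {\em conflict} if they have ends at distance at most $1$. Let $\D$ be the set of positions of the dumbbells that conflict with no other object. Its intensity is $\theta=\kappa e^{-2T-3\kappa}$.

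A {\em selection} is a conflict-free random set $X_0$ of monomers that is jointly stationary with the objects. A {\em signing} is a jointly stationary family of signs $(\tau_x)_{x\in\D}$, each with mean zero given the objects and $X_0$. Let $X_\tau$ consist of $X_0$ and the selected ends, and put
$$\overline X=X_0+\frac12\sum_{x\in\D}(\delta_x+\delta_{x+u}).$$
Let $J_\tau(z)$ be the expected sum of $\tau_x\tau_y$ over distinct $x,y\in\D$, per unit volume of $x$ and of $z=y-x$.

\begin{Lemma}\label{lem:gadget}
For every signing, $X_\tau$ is a packing with the same intensity as $\overline X$, and
$$\Sigma_{X_\tau}=\Sigma_{\overline X}+\tfrac14(2\delta_0-\delta_u-\delta_{-u})*(\theta\delta_0+J_\tau).$$
\end{Lemma}
\begin{proof}
No two of the objects used conflict, so $X_\tau$ is a packing. We have $X_\tau=\overline X+\frac12\sum_{x\in\D}\tau_x(\delta_x-\delta_{x+u})$. The sum has conditional mean zero, so it is uncorrelated with $\overline X$. Its own covariance is the last term in the statement.
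\end{proof}

\begin{Lemma}\label{lem:omega}
Both $1-\wh\beta$ and $1-\wh\sigma$ lie between two positive absolute multiples of $\omega$.
\end{Lemma}
\begin{proof}
Take a random point with law $\beta$ or $\sigma$, and let $\varrho$ be the length of its projection onto the first three coordinates. Each coordinate of a uniform point on the unit sphere of $\R^3$ is uniform in $[-1,1]$. Hence the Fourier transform is $\E\sinc(|k|\varrho)$, where $\sinc t=(\sin t)/t$. Now $1-\sinc t$ is comparable with $\min\{1,t^2\}$, and $\E\varrho^2\leq48/d$. Also $\sqrt d\varrho$ exceeds a positive absolute constant with probability at least $\frac12$.
\end{proof}

For a bounded radial function $V$, write $D_\ell V(z)=2V(z)-V(z+u)-V(z-u)$. By Lemma \ref{lem:gadget}, the effect of the gadgets on $\int V\,d\Sigma_{X_\tau}$ is governed by
$$\N(V)=\sup\Big\{\int_{\Omega_\ell}\varphi\,|D_\ell V|\,dz\ :\ \ell\in[3,4],\ 0\leq\varphi\leq1,\ \int\varphi\leq1\Big\}.$$
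The next lemma shows that this quantity controls $V$ outside $B$, up to a constant.

\begin{Lemma}\label{lem:poincare}
There is a number $A=A(V)$ such that every radial function $h\geq0$ vanishing on $B$ satisfies
$$\int|V-A|\,h\,dx\leq C\N(V)\big(\|h\|_\infty+\|h\|_*\big).$$
\end{Lemma}
\begin{proof}
Write $\N=\N(V)$ and $V(x)=v(|x|^2)$, and let $A_j=\int_j^{j+1}v$. Let $j\geq4$ be an integer and let $i\in\{j+11,j+12\}$. Choose independent uniform variables $s\in[j,j+1]$ and $s_+,s_-\in[i,i+1]$, and put
$$\ell^2=\frac{s_++s_-}2-s,\qquad z_1=\frac{s_+-s_-}{4\ell}.$$
Then $\ell\in[3,4]$ and $|z_1|\leq\frac1{12}$. Choose $z$ uniformly among the points with first coordinate $z_1$ and $|z|^2=s$. Then $|z\pm u|^2=s_\pm$, so $z\in\Omega_\ell$.

The density of $(s,\ell,z_1)$ is at most $8\ell^2\leq128$. If $v_d$ denotes the usual volume of the unit ball, then $dz$ projects to
$$\frac{(d-1)v_{d-1}}{2v_d}(s-z_1^2)^{(d-3)/2}\,dz_1\,ds,$$
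and the coefficient here is at least $1$. Thus $(\ell,z)$ has a density that is at most $128$, and whose integral over $z$ is at most $128$ for each $\ell$. It follows that $\E|D_\ell V(z)|\leq128\N$. Conditioning on $s$ gives $\int_j^{j+1}|v-A_i|\leq64\N$.

In particular, comparing $A_j$ and $A_{j+1}$ with $A_{j+12}$ gives $|A_j-A_{j+1}|\leq128\N$. With $A=A_4$, we obtain
\begin{equation}\label{eq:growth}
\int_j^{j+1}|v-A|\leq Cj\N\qquad(j\geq4).
\end{equation}

Now fix $z\notin B$ with $|z_1|\notin[1,6]$, and let $\ell$ be uniform in $[3,4]$. Then $|z_1\pm\ell|\geq2$, so $z\in\Omega_\ell$. For either sign, $|z\pm u|^2$ is monotone in $\ell$, and its derivative varies by a factor of at most $\frac32$. So it ranges over a subinterval of $[4,(|z|+4)^2]$ of some length $L\geq4$, with density at most $3/(2L)$. By \eqref{eq:growth}, $\E|V(z\pm u)-A|\leq C\N|z|^2$. Hence
$$|V(z)-A|\leq\tfrac12\E|D_\ell V(z)|+C\N|z|^2.$$
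On a sphere centered at the origin, $|z_1|$ has a nonincreasing density, so the condition $|z_1|\notin[1,6]$ holds on at least one sixth of the sphere. Multiplying by $h$ and integrating over such $z$ proves the lemma.
\end{proof}

The following theorem supplies the approximate solution. Its error has two parts, one small and one of a definite sign in Fourier space.

\begin{Theorem}\label{thm:approx}
There are $T$ and $\kappa$, depending only on $\Lambda$, with the following property. Let $\delta>0$, let $d\geq d_0(\Lambda,\delta)$ and let $\ell\in[3,4]$. Then there is a selection for which the packing $X$ given by independent fair signs has intensity $\lambda$ and satisfies
$$\Sigma_X^\circ=\Sigma_*-P+E,$$
where
\begin{enumerate}
\item[$(1)$] $P$ is a bounded, compactly supported radial function with $\wh P\geq0$ and $\int\wh P/\omega\,dk\leq\delta$, and
\item[$(2)$] $E$ is a radial signed measure with total mass zero and $\|E\|_*\leq\delta$, which outside $B$ has a density of absolute value at most $\delta$.
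\end{enumerate}
\end{Theorem}

Sections \ref{sec:construct} and \ref{sec:correct} contain the proof of Theorem \ref{thm:approx}. First we deduce the main results from it.

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}}]
Packings form a compact space in the vague topology, and the number of their points in a bounded set is uniformly bounded. Hence the covariances of isometry-invariant random packings of intensity $\lambda$ form a vaguely compact convex set. Suppose that $\Sigma_*$ is not in this set. By the Hahn--Banach theorem, there is a continuous, compactly supported radial function $V$ with
\begin{equation}\label{eq:separate}
\int V\,d(\Sigma_{X'}-\Sigma_*)>0
\end{equation}
for every such packing $X'$. Applying a random orthogonal map shows that \eqref{eq:separate} holds for every stationary packing of intensity $\lambda$.

Let $\N=\N(V)$, and choose $\ell$ and $\varphi$ that attain at least half of this supremum. We may take $\varphi$ to be even and supported in $\Omega_\ell$. Let $A$ be given by Lemma \ref{lem:poincare}, and let $W$ equal $V$ outside $B$ and $A$ on $B$. Take the selection from Theorem \ref{thm:approx}. We define two signings.

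{\em The first signing} uses the edge-gadgets. Mark each pair of Poisson dumbbells, at $x$ and $y$ say, independently with probability $\varphi(y-x)$. Call a marked pair {\em active} if $x,y\in\D$ and neither lies in another marked pair. Each active pair receives fair signs with $\tau_x\tau_y=-1$ if $D_\ell V(y-x)\geq0$, and $\tau_x\tau_y=1$ otherwise. Apart from this, all signs are independent and fair.

Given a marked pair, the other objects that conflict or are marked with one of its members form a Poisson set with mean size at most $4T+8\kappa$. So active pairs at separation $z$ have density at least $\kappa^2e^{-4T-8\kappa}\varphi(z)$. Since $D_\ell W=D_\ell V$ on $\Omega_\ell$, the function $J_1$ of this signing satisfies
\begin{equation}\label{eq:gain}
\frac14\int J_1\,D_\ell W\leq-c\N.
\end{equation}

{\em The second signing} restores $P$. Let
$$\Xi(z)=\frac4{\theta^2}\int\frac{\wh P(k)}{1-\wh\sigma(k)}\cos(k\cdot z)\,dk.$$
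By Lemma \ref{lem:omega}, $\|\Xi\|_\infty=\Xi(0)\leq C\delta$, which is at most $\frac12$ for small $\delta$. Choose $k$ with density proportional to $\wh P/(1-\wh\sigma)$, and choose $t$ uniformly in $[0,2\pi]$. Given these, let the signs be independent with means $\sqrt{2\Xi(0)}\cos(k\cdot x+t)$. (If $P=0$, use independent fair signs.) This is a signing with $\E\tau_x\tau_y=\Xi(y-x)$ for $x\neq y$.

Write the pair density of $\D$ as $\theta^2+h$. On $\Omega_\ell$ it equals $\theta^2e^{w}$, where $w$ is the expected number of objects that conflict with both dumbbells. Off $\Omega_\ell$ it vanishes. Therefore
$$|h(z)|\leq C\sum_{|i|\leq2}(\beta+\beta*\beta)(z-iu),$$
and the function of the second signing is $J_2=(\theta^2+h)\Xi$. As $\Xi$ and $W$ are radial and $(\delta_0-\sigma)*\Xi=4P/\theta^2$, we have $\frac14\int\theta^2\,\Xi\,D_\ell W=2\int WP$. For the term involving $h$, use $D_\ell W=D_\ell(W-A)$ and apply Lemma \ref{lem:poincare} to the part outside $B$ of $((2\delta_0+\delta_u+\delta_{-u})*|h|)^\circ$. This gives
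\begin{equation}\label{eq:wave}
\frac14\int J_2\,D_\ell W\leq2\int WP+C\delta\N.
\end{equation}

Let $X'$ use each signing with probability $\frac12$. The measure $\Sigma_{X'}-\Sigma_*$ vanishes on $B$, so we may replace $V$ by $W$ in \eqref{eq:separate}. Since $E$ has total mass zero, Lemma \ref{lem:poincare} gives $\int W\,dE=\int(W-A)\,dE\leq C\delta\N$. By Lemma \ref{lem:gadget}, \eqref{eq:gain} and \eqref{eq:wave},
$$\int W\,d(\Sigma_{X'}-\Sigma_*)=\int W\,dE-\int WP+\frac18\int(J_1+J_2)\,D_\ell W\leq\Big(C\delta-\frac c2\Big)\N.$$
For $\delta$ small in terms of $\Lambda$ alone, this contradicts \eqref{eq:separate}.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:step} and \ref{thm:shell}}]
If $(\lambda,g_0)$ is realizable, then $1-\lambda=S(0)\geq0$. Conversely, Lemma \ref{lem:omega} shows that $(1,g_0)$ is $\Lambda$-admissible for an absolute constant $\Lambda$, so it is realizable. Deleting points independently lowers the intensity and preserves the pair correlation function. This proves Theorem \ref{thm:step}.

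For the pair in Theorem \ref{thm:shell},
$$S(k)=1-\wh\beta(k)+\frac{\lambda-1}{1-R^{-d}}\big(\wh\beta(Rk)-\wh\beta(k)\big),$$
so $S(0)=0$. For $1\leq R\leq2$, the difference $|\sinc Rt-\sinc t|$ is at most an absolute constant times $(R-1)(1-\sinc t)$. The formula for $\wh\beta$ in the proof of Lemma \ref{lem:omega} then gives $S\geq\frac12(1-\wh\beta)$, provided that $R-1$ is small in terms of $\lambda$ and $d$ is large. So the pair is admissible with a parameter that depends only on $\lambda$.
\end{proof}

\section{Constructing a weighted packing}\label{sec:construct}

We begin with a greedy weighted packing $Y$, and then find a convolution kernel that corrects its covariance. Call a quantity {\em negligible} if its absolute value is at most $Ce^{-cd}$.

\subsection{Overlaps of balls and spheres}

\begin{Lemma}\label{lem:overlap}
The following are negligible:
\begin{enumerate}
\item[$(1)$] $\beta*\beta(z)$ for $|z|\geq\frac12$, the integral $\int\wh\beta^4\,dk$, and $\|\beta^{*j}\|_\infty$ for $j\geq3$;
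\item[$(2)$] the fraction of a sphere of radius at least $3$ that lies in a given unit ball;
\item[$(3)$] the integral $\int\wh\sigma^4\,dk$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Two unit balls with centers at distance $|z|\leq2$ intersect inside a ball of radius $(1-|z|^2/4)^{1/2}$. This gives the first bound. Splitting the integral at $|z|=\frac12$ gives $\int\wh\beta^4=\int(\beta*\beta)^2\leq2^{-d}+(15/16)^{d/2}$. Finally, $\|\beta^{*j}\|_\infty\leq\|\beta\|_2\|\beta*\beta\|_2$ for $j\geq3$.

(2) The intersection is a cap whose angular radius $\alpha<\pi/2$ satisfies $\sin\alpha\leq\frac13$. Such a cap has relative measure at most $(\sin\alpha)^{d-1}$.

(3) The cosine $t$ of the angle between two independent points with law $\sigma$ has density at most $\sqrt d(1-t^2)^{(d-3)/2}$. The length $r$ of their sum satisfies $r^2=2\ell^2(1+t)$, so $1-t^2\leq r^2/\ell^2$, and $r$ has density at most $\sqrt d\,\ell^{1-d}r^{d-2}$. Thus $\sigma*\sigma(x)\leq3^{1-d}/|x|$. Splitting the integral at $|x|=1$ gives $\int(\sigma*\sigma)^2\leq2\cdot3^{1-d}$.
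\end{proof}

\subsection{The greedy packing}\label{sec:greedy}

We use random sequential addition in finitely many rounds. Give each monomer an independent uniform {\em round} in $\{1,\dots,T\}$ and an independent uniform {\em label} in $[0,1]$. A monomer is {\em kept} if it conflicts with no monomer of its own round and with no kept monomer of an earlier round. This is determined by the objects within distance $T$ of it in the conflict graph.

\begin{Lemma}\label{lem:density}
For a suitable $T=T(\Lambda)$ and all large $d$, the kept monomers have intensity at least $\Lambda+1$.
\end{Lemma}
\begin{proof}
We use the branching approximation familiar from high-dimensional percolation \cite{Penrose}. Consider a branching random walk with Poisson$(T)$ offspring and steps uniform in $B$, run for a fixed number of generations. Two particles that are not parent and child conflict with probability $\beta^{*j}(0)$ for some $j\geq3$, which tends to $0$. When there is no such conflict, the walk can be coupled to agree with the exploration of the conflict graph from a typical monomer.

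So it suffices to work on the Poisson Galton--Watson tree. There, let $\rho_i$ be the intensity kept in the first $i$ rounds. A root of round $i+1$ has a Poisson$(1)$ number of neighbors of its own round. Independently, it has a Poisson$(\rho_i)$ number of kept neighbors of earlier rounds. Hence $\rho_0=0$ and $\rho_{i+1}=\rho_i+e^{-1-\rho_i}$. This sequence is unbounded, and we choose $T$ with $\rho_T>\Lambda+1$.
\end{proof}

By Lemma \ref{lem:omega}, we can choose $\kappa=\kappa(\Lambda)$ so small that
\begin{equation}\label{eq:kappa}
\wh\Sigma_*-\tfrac\theta2(1-\wh\sigma)\geq\omega/(2\Lambda).
\end{equation}
Let $0<\eta\leq\frac12$ be a constant, to be chosen at the end. The constants $c,C$ will not depend on $\eta$. Using two disjoint intervals of labels, take sets $Y_1$ and $Y_2$ of kept monomers with intensities $\lambda-\theta-\eta/2$ and $\eta$. The interval for $Y_2$ has length at most $\eta$. Put
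$$Y=Y_1+\frac12Y_2+\frac12\sum_{x\in\D}(\delta_x+\delta_{x+u}).$$
This measure has intensity $\lambda$. Its support is a packing, and so has at most $3^d$ points in $B$. Only the weights on $Y_2$ will be changed later.

The joint cumulants of $n$ jointly stationary random measures define a translation-invariant signed measure on $(\R^d)^n$. Its {\em norm} is its total variation on the set $\{x_i\in B\}$. By translation invariance, this does not depend on $i$.

\begin{Lemma}\label{lem:cumulant}
The following hold.
\begin{enumerate}
\item[$(1)$] For $n\geq2$, the joint cumulant measure of any $\xi_1,\dots,\xi_n\in\{Y,Y_2\}$ has norm bounded in terms of $n$ and $\Lambda$.
\item[$(2)$] We have
$$\Sigma_Y^\circ=\Sigma_*-\tfrac\theta2(\delta_0-\sigma)-\tfrac\eta4\delta_0+\Gamma,$$
where $\Gamma$ is a radial function supported in $B(0,C)$, with $\|\Gamma\|_1\leq C$ and $\|\Gamma\|_\infty$ negligible.
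\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Take $n$ independent copies of the marked Poisson process, and let $\varpi=e^{2\pi\sqrt{-1}/n}$. By a formula of Good \cite{Good}, the cumulant measure is
$$\frac1n\,\E\bigotimes_{i=1}^n\Big(\sum_{j=1}^n\varpi^j\xi_i^{(j)}\Big),$$
where $\xi_i^{(j)}$ is computed in copy $j$. Condition on the union of the copies. The copy indices of the objects are then independent and uniform.

Expand the product as a sum over $n$-tuples $(o_1,\dots,o_n)$ of objects, and consider the balls of radius $T$ around the $o_i$ in the conflict graph of the union. Suppose that these balls split into two nonempty groups with disjoint unions. Adding $1$ modulo $n$ to all indices in the first union preserves the weights of the $o_i$. It multiplies the term by $\varpi^t\neq1$, where $t$ is the size of the first group. So the term has conditional expectation zero.

In all remaining terms, every $o_i$ is within graph distance $2Tn$ of $o_1$. The number of objects this close to a typical object is dominated by the size of $2Tn$ generations of a Galton--Watson tree with Poisson$(n(2T+3))$ offspring. Its moments are bounded in terms of $n$ and $T$, which proves (1).

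(2) Pairs of ends of a single object contribute $(\lambda-\frac\theta2-\frac\eta4)\delta_0+\frac\theta4(\delta_u+\delta_{-u})$ to $\Sigma_Y$. The rest of $\Sigma_Y$ has a density, which equals $-\lambda^2$ on $B$. Apply the argument above with $n=2$ and count paths in the conflict graph. This bounds the absolute value of the density by
$$C\sum_{j=1}^{2T}\ \sum_{|i|\leq2T+1}\beta^{*j}(z-iu).$$
Outside $B$, the terms with $i=0$ vanish or are negligible by Lemma \ref{lem:overlap}(1). The terms with $i\neq0$ become negligible after averaging over orthogonal maps, by Lemma \ref{lem:overlap}(2). Subtracting $\lambda^2f$ and using admissibility gives the claim.
\end{proof}

\subsection{The correcting kernel}

Although $\Gamma$ is pointwise tiny, its integral need not be small, so the gadgets alone cannot remove it. The next lemma trades it for an error of the type $P$.

\begin{Lemma}\label{lem:kernel}
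There are radial functions $K$ and $P$, supported in $B(0,C)$, such that
\begin{enumerate}
\item[$(1)$] $\int K=1$, $\|K\|_1\leq C$ and $\sup|K|$ is negligible,
\item[$(2)$] $\wh P\geq0$ and $\int\wh P/\omega\,dk$ is negligible, and
\item[$(3)$] $(\delta_0-K)^{*2}*\Sigma_Y^\circ=\Sigma_*-P-\frac\theta2(\delta_0-\sigma)-\frac\eta4(\delta_0-K)^{*2}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $s=\lambda-\theta/2$, and define
$$b=\wh\beta,\qquad a=\frac{\lambda^2(\wh\beta-\wh f)-\frac\theta2\wh\sigma}{s},\qquad\gamma=\frac{\wh\Gamma}s.$$
These are transforms of radial measures with total variation at most $C$ and support in $B(0,C)$. Moreover,
$$\wh\Sigma_*-\tfrac\theta2(1-\wh\sigma)=s(1-a),\qquad\wh{\Sigma_Y^\circ}=s(1-a+\gamma)-\tfrac\eta4.$$
By \eqref{eq:kappa} and Lemma \ref{lem:omega}, $0\leq1-b^4\leq C(1-a)$.

Let $q=(a^4+b^4+\gamma^2)/M$, where $M=M(\Lambda)$ is large enough that $q\leq1$. Lemma \ref{lem:overlap}, Plancherel's identity and the bounds on $f$ and $\Gamma$ show that $\int q\,dk$ is negligible. For an integer $N=N(\Lambda)$, set
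$$H=\Big(1-\frac{\gamma(1+a)}2\Big)(1-b^4)(1-q)^N,$$
and define $K$ and $P$ by
$$\wh K=1-H,\qquad\wh P=s(1-a)-sH^2(1-a+\gamma).$$
Then (3) holds. Both transforms are polynomials in $a,b,\gamma$ with bounded degrees and coefficients. This gives the bounds on the supports and on $\|K\|_1$. Every monomial of $1-H$ is divisible by $\gamma$, $a^4$ or $b^4$, and each of these is the transform of a function with negligible supremum. Also $H(0)=0$. This proves (1).

For (2), direct expansion gives
$$\Big(1-\frac{\gamma(1+a)}2\Big)^2(1-a+\gamma)=1-a+r,\qquad|r|\leq a^2|\gamma|+C\gamma^2\leq Cq.$$
Consequently, for a constant $C_1$ that does not depend on $N$,
$$H^2(1-a+\gamma)=(1-b^4)^2(1-q)^{2N}(1-a+r)\leq(1-a)(1-q)^{2N}(1+C_1q).$$
Choosing $2N\geq C_1$ makes the right side at most $1-a$, so $\wh P\geq0$. The same identity gives $\wh P\leq Cq$. Since $v_d\leq(2\pi e/d)^{d/2}$, the ball $|k|\leq\sqrt d$ has $dk$-measure at most $(e/\sqrt d)^d$. Hence
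$$\int\frac q\omega\,dk\leq\int q\,dk+\int_{|k|\leq\sqrt d}\frac d{|k|^2}\,dk\leq\int q\,dk+3\Big(\frac e{\sqrt d}\Big)^d,$$
which is negligible.
\end{proof}

\section{Correcting the weights}\label{sec:correct}

We would like to replace $Y-\lambda$ by $(\delta_0-K)*(Y-\lambda)$, but we may only change the weights on $Y_2$, and these must stay in $[0,1]$. We first make the change up to a very small remainder. We then remove the remainder, and finally round the weights.

Fix $c_1=c_1(\Lambda)>0$ such that $\sup|K|\leq\varepsilon:=e^{-c_1d}$ for large $d$. In this section, $O(\cdot)$ and $o(1)$ refer to $d\to\infty$ with $\Lambda$, $\eta$ and all integer parameters fixed. They are uniform in $\lambda$, $g$ and $\ell$. A stationary random measure or set has {\em radius} $r$ if its restriction to any set $U$ is determined by the marked objects within distance $r$ of $U$. We write $\|\cdot\|_{L^p}$ for norms of random variables.

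\subsection{Reduction to a small remainder}

Let $\xi=dx-Y_2/\eta$ and $\nu=dx+Y_2/\eta$. Define measures $\zeta_j$ and functions $F_j$ by
$$\zeta_0=Y-\lambda\,dx,\qquad F_j=K*\zeta_j,\qquad\zeta_{j+1}=F_j\,\xi.$$
Both $\xi$ and $\zeta_0$ have mean zero, and $\zeta_j$ has radius at most $C(j+1)$.

\begin{Lemma}\label{lem:diagram}
For fixed integers $i,j\geq0$ and $p\geq1$,
\begin{enumerate}
\item[$(1)$] $\|\Sigma_{\zeta_i,\zeta_j}\|_*=O(\varepsilon)$ if $i+j\geq1$, and
\item[$(2)$] $\E\int_BF_j^{2p}\,d\nu=O(\varepsilon^{p(j+1)})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The measure $\zeta_j$ is an iterated integral along a path with $j+1$ vertices. Each vertex carries $\xi$ or $\zeta_0$, and each edge carries $K$. By the moment--cumulant formula, the expectation of a product of such integrals is a sum over partitions of the vertices, with one cumulant measure for each block. Blocks of size one contribute zero.

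Contract each block to a point. Suppose that the resulting multigraph is connected and that one vertex is restricted to $B$. Choose a spanning tree, and bound $|K|$ by $\varepsilon$ on the $t$ edges outside it. Then integrate out the blocks from the leaves inward, using $\|K\|_1\leq C$ and Lemma \ref{lem:cumulant}(1). The term has total variation $O(\varepsilon^t)$.

(1) There are $n=i+j+2$ vertices and $n-2$ edges. The partitions that do not link the two paths cancel against the product of the means. Each other partition gives a connected multigraph with at most $n/2$ blocks, so $t\geq n/2-1>0$. The covariance is supported in a ball of radius $O(1)$, so the weight $1+|x|^2$ changes only the constant.

(2) Write $\nu=2\,dx-\xi$. We have a root in $B$, carrying $dx$ or $\xi$, with $2p$ paths attached to it. A root carrying $dx$ forms a block by itself. There are $2p(j+1)$ other vertices and equally many edges. At most $p(j+1)$ blocks avoid the root, so $t\geq p(j+1)$.
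\end{proof}

Let $m$ be a positive integer, and put $F=\sum_{j<m}F_j$. Let $F'=F$ where $|F|\leq\eta/4$, and $F'=0$ elsewhere. The measure
$$Z_0=Y-F'\,Y_2/\eta$$
has weights in $[\frac14,\frac34]$ on $Y_2$. Since $-F_jY_2/\eta=\zeta_{j+1}-K*\zeta_j$, we have
\begin{equation}\label{eq:split}
Z_0-\lambda\,dx=\Phi+\mu,\qquad\Phi=(\delta_0-K)*\sum_{j<m}\zeta_j,\qquad\mu=\zeta_m+(F-F')Y_2/\eta.
\end{equation}
As $\int K=1$, the measure $\Phi$ has mean zero and $\Sigma_\Phi$ has total mass zero. By Lemma \ref{lem:diagram}(1),
\begin{equation}\label{eq:Phi}
\big\|\Sigma_\Phi-(\delta_0-K)^{*2}*\Sigma_Y\big\|_*=o(1).
\end{equation}

The remainder satisfies $|\mu|\leq(|F_{m-1}|+(4/\eta)^{m-1}|F|^m)\,\nu$, and $\nu(B)\leq4^d$ for large $d$. So H\"older's inequality and Lemma \ref{lem:diagram}(2) give $\||\mu|(B)\|_{L^{320}}=O(4^d\varepsilon^{m/2})$.

All the measures above have radius at most $C_0m$, where $C_0=C_0(\Lambda)$. Let $R_0$ be the maximum of $(C_0m)^2$ and a large absolute constant. Choose $m=m(\Lambda)$ so large that $5e^{-c_1m/2}\leq R_0^{-5}$. Then, for large $d$,
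\begin{equation}\label{eq:mu}
\||\mu|(B)\|_{L^{320}}\leq R_0^{-5d}.
\end{equation}

\subsection{Removing the remainder}\label{sec:transport}

However small $\mu$ is, it may destroy hyperuniformity. We cancel it exactly by sharing it among nearby points of $Y_2$. That short-range rearrangement of a uniform measure produces hyperuniformity is a known principle; see \cite{GJT}. We need an elementary moment bound.

\begin{Lemma}\label{lem:moment}
Let $\chi$ be a stationary nonnegative random measure of radius $r\geq1$ with $\|\chi(B)\|_{L^{2p}}\leq M$, and let $U$ be a ball of radius $R\geq4r$. Then
$$\E\big(\chi(U)-\E\chi(U)\big)^{2p}\leq C_p\,M^{2p}(8Rr)^{pd},$$
where $C_p$ depends only on $p$.
\end{Lemma}
\begin{proof}
We have $\chi(U)=\int\chi(U\cap B(x,1))\,dx$, where $x$ ranges over a ball of radius $2R$. Center the integrand and expand the $2p$-th power. A tuple $(x_1,\dots,x_{2p})$ contributes zero unless each $x_i$ is within $4r$ of another. Such a tuple has at most $p$ clusters, so these tuples have total volume at most a constant, depending only on $p$, times $(2R)^{pd}(4r)^{pd}$. By H\"older's inequality, each contributes at most $(2M)^{2p}$.
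\end{proof}

\begin{Lemma}\label{lem:transport}
There is a stationary random measure $Z$, determined by the marked objects, that differs from $Y$ only on $Y_2$ and has weights in $[0,1]$ there. It has intensity $\lambda$, its covariance has total mass zero, and $\|\Sigma_Z-\Sigma_\Phi\|_*=o(1)$.
\end{Lemma}
\begin{proof}
Let $R_j=R_0^{2^j}$ and $n_j=\frac\eta2(R_j/2)^d$. We define sets $\R^d=U_0\supseteq U_1\supseteq\cdots$, and write $\mu_j$ for the restriction of $|\mu|$ to $U_j$. A location $y\in U_j$ is {\em served at level $j$} if
$$Y_2(B(y,R_j))\geq n_j\qquad\text{and}\qquad\mu_j(B(y,2R_j))\leq2^{-j-3}n_j.$$
Let $U_{j+1}$ be the set of the remaining locations of $U_j$. For every $y$ served at level $j$, share the mass $\mu(dy)$ equally among the points of $Y_2\cap B(y,R_j)$. Call the resulting signed measure $\mu^{(j)}$, and put
$$Z=Z_0-\sum_{j\geq0}\mu^{(j)}.$$

If a point $x\in Y_2$ receives mass at level $j$ from some $y$, then $B(x,R_j)\subseteq B(y,2R_j)$. So the total variation of the mass it receives at that level is at most $2^{-j-3}$. These bounds sum to $\frac14$, and hence all weights of $Z$ lie in $[0,1]$.

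We claim that
\begin{equation}\label{eq:levels}
\|\mu_j(B)\|_{L^2}\leq R_j^{-5d}\qquad(j\geq0).
\end{equation}
For $j=0$ this follows from \eqref{eq:mu}. Assume it for $j$. If $U_{j+1}$ meets $B$, then
$$Y_2(B(0,R_j/2))<n_j\qquad\text{or}\qquad\mu_j(B(0,3R_j))>2^{-j-3}n_j.$$
The first variable has mean $2n_j$. By the induction hypothesis, the second has mean at most $2^{-j-4}n_j$. Both $Y_2$ and $\mu_j$ have radius at most $C_0m+2\sum_{i<j}R_i\leq5\sqrt{R_j}$. Apply Lemma \ref{lem:moment} with $p=160$ and $M=3^d$. The probability that one of the two events occurs is at most
$$2C_{160}\Big(4^{j+5}\eta^{-2}\big(4320\,R_j^{-1/2}\big)^d\Big)^{160}\leq R_j^{-40d},$$
uniformly in $j$, because $R_0$ and $d$ are large. By H\"older's inequality and \eqref{eq:mu}, $\|\mu_{j+1}(B)\|_{L^2}\leq R_j^{-10d}=R_{j+1}^{-5d}$. This proves the claim.

Let $\Delta_j=\mu|_{U_j\setminus U_{j+1}}-\mu^{(j)}$ and $\Psi_j=\Phi+\sum_{i<j}\Delta_i$. The measure $\Delta_j$ has radius at most $7R_j$, and \eqref{eq:levels} gives
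$$\||\Delta_j|(B)\|_{L^2}\leq2(2R_j)^dR_j^{-5d}.$$
By \eqref{eq:split} and \eqref{eq:levels}, $\Psi_j$ converges to $Z-\lambda\,dx$ in $L^2$ on bounded sets, and $\||\Psi_j|(B)\|_{L^2}\leq4^d$. We have
$$\Sigma_{\Psi_{j+1}}-\Sigma_{\Psi_j}=\Sigma_{\Delta_j,\Psi_{j+1}}+\Sigma_{\Psi_j,\Delta_j},$$
and both terms on the right are supported in $B(0,14R_j)$. By the Cauchy--Schwarz inequality, each has total variation at most
$$2\,\||\Delta_j|(B)\|_{L^2}\cdot(15R_j)^d\,4^d\leq4\cdot120^dR_j^{-3d}.$$
Therefore $\|\Sigma_{\Psi_{j+1}}-\Sigma_{\Psi_j}\|_*\leq R_j^{-d}$. Summing over $j$ gives $\|\Sigma_Z-\Sigma_\Phi\|_*=o(1)$.

Finally, fix $d$ and $j$, and let $L\to\infty$. The variable $\Delta_j(B(0,L))$ is the net mass moved across the sphere of radius $L$ at level $j$. Its expectation is at most a constant times $L^{d-1}$ in absolute value, so $\Delta_j$ has mean zero. For large $L$ it is also independent of $\Psi_j(B)$ and $\Psi_{j+1}(B)$, so the two covariances above have total mass zero. Together with the same properties of $\Phi$, this completes the proof.
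\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

It remains to round the weights on $Y_2$. We use the pivotal method of Deville and Till\'e \cite{DT}, which moves mass between two points at a time.

\begin{proof}[{\bf Proof of Theorem \ref{thm:approx}}]
Take an independent stationary system of nested dyadic cubes, in which the cubes of level $j\geq0$ have side $5\cdot2^j/\sqrt d$. They have diameter $5\cdot2^j$. Since $v_d\leq(2\pi e/d)^{d/2}$, they have measure at least $2^{jd}$.

Starting from $Z$, process the levels in increasing order. While a cube contains two points of $Y_2$ with weights in $(0,1)$, choose such a pair uniformly at random. Move mass from one point to the other until one of the two weights is $0$ or $1$, choosing the direction at random so that the expected change is zero. After level $j$, the points with fractional weights have intensity at most $2^{-jd}$. So almost surely every weight eventually becomes $0$ or $1$.

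Let $X_0$ consist of $Y_1$ and the points of $Y_2$ with final weight $1$. This is a selection. Given the marked objects and the cubes, the weights evolve as a bounded martingale. Hence $\overline X$ has intensity $\lambda$, and $\Sigma_{\overline X}=\Sigma_Z+Q$, where $Q$ is the covariance of $\overline X-Z$.

Every increment of the martingale is a multiple of $\delta_x-\delta_y$, and distinct increments are orthogonal. Thus $Q$ consists of an atom at the origin of mass at most $\eta/4$ and a negative measure of the same total variation. The part of $Q$ outside $B(0,5\cdot2^j)$ comes from the levels above $j$. Its total variation is at most the variance per unit volume that remains after level $j$, which is at most $2^{-jd}/4$. So $Q$ has total mass zero, and
$$\|Q\|_*\leq C\eta+C\sum_{j\geq1}4^j2^{-jd}=C\eta+o(1).$$

Let $X$ be given by independent fair signs. By Lemmas \ref{lem:gadget} and \ref{lem:kernel}(3), we have $\Sigma_X^\circ=\Sigma_*-P+E$, where
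$$E=\big(\Sigma_Z^\circ-(\delta_0-K)^{*2}*\Sigma_Y^\circ\big)-\tfrac\eta4(\delta_0-K)^{*2}+Q^\circ.$$
Each of the three terms has total mass zero. By \eqref{eq:Phi} and Lemma \ref{lem:transport}, $\|E\|_*\leq C\eta+o(1)$.

For the pointwise bound, compare $X$ with $Y$ on pairs of ends of distinct objects. If neither end lies in $Y_2$, the expected product of their weights is the same in both. The other pairs contain a Poisson monomer whose label lies in an interval of length at most $\eta$, so they have density at most $C\eta$. By Lemma \ref{lem:cumulant}(2), the density of $E$ outside $B$ is therefore bounded in absolute value by
$$\|\Gamma\|_\infty+\|P\|_\infty+C\eta=C\eta+o(1),$$
where we used $\|P\|_\infty\leq\int\wh P\,dk$ and Lemma \ref{lem:kernel}(2).

The constant $C$ does not depend on $\eta$. Choose $\eta$ with $C\eta\leq\delta/2$, and then take $d$ large. This gives (2), and (1) follows from Lemma \ref{lem:kernel}(2).
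\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:step} determines the exact range of densities at which the step function is realizable in all sufficiently high dimensions. We have not estimated $d_0$. Our proof says nothing about $d=2$ and $d=3$, where the simulations in \cite{WST} suggest the same answer.

The realizing packing comes from a separation argument, so it may be a mixture of ergodic packings with different pair correlation functions. This is permitted by the usual definition of realizability. It would be interesting to know whether an ergodic or mixing realization exists at density $2^{-d}$.

Finally, Conjecture \ref{conj:TS} remains open beyond the admissible pairs. The next example in \cite{TS06} adds a contact term on the unit sphere to $g_0$ and has terminal density $(d+2)2^{-d-1}$. Our construction does not reach it, since our greedy packing has bounded intensity and no contacts.

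\end{document}
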